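\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\diam}{diam}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\M}{\mathsf{M}}

\begin{document}

\title[Ping-pong and reducible geometric finiteness]{Ping-pong for reducibly geometrically finite subgroups of the mapping class group}
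\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aougab, Bray, Dowdall, Hoganson, Maloni and Whitfield proved three theorems that produce reducibly geometrically finite subgroups of mapping class groups: one for right-angled Artin subgroups and two for combinations of reducible subgroups. We give short proofs of all three, with the original hypotheses, from a single observation. If the sets in a ping-pong argument on the curve graph have a margin of one edge, then the argument yields a quasi-isometric embedding as well as a free product.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The convex cocompact subgroups of a mapping class group $\Mod(S)$, introduced by Farb and Mosher \cite{FM}, are the finitely generated subgroups whose orbit maps to the curve graph $\cc(S)$ are quasi-isometric embeddings \cite{Ham,KL}. Such a group has no reducible element of infinite order. To admit these elements, Dowdall, Durham, Leininger and Sisto \cite{DDLS} proposed a relative version of the condition, which Udall \cite{Udall} later broadened. A group is \emph{reducibly geometrically finite} (RGF) if it is hyperbolic relative to finitely many reducible subgroups and its coned-off Cayley graph embeds equivariantly and quasi-isometrically in $\cc(S)$.

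Aougab, Bray, Dowdall, Hoganson, Maloni and Whitfield \cite{ABD} gave three general constructions of RGF groups. The purpose of this paper is to prove their three main theorems by one elementary method. Throughout, $S$ is a connected oriented surface of finite type, without boundary, of complexity $\xi(S)\ge1$. As in \cite{ABD}, the distance $d_S(\alpha,\beta)$ between two multicurves is the diameter of their union in $\cc(S)$.

\subsection*{Right-angled Artin subgroups}
Call a family $S_1,\dots,S_n$ of distinct subsurfaces \emph{admissible} if no member is nested in another or is the annulus about a boundary curve of another. Its \emph{realization graph} $\Gamma$ has the $S_i$ as vertices, with an edge for each disjoint pair. A mapping class is \emph{fully supported} on $S_i$ if it is the identity off $S_i$ and is pseudo-Anosov on $S_i$ or, when $S_i$ is an annulus, a nonzero power of the Dehn twist. Large powers of such classes generate the right-angled Artin group $A(\Gamma)$, by work of Koberda \cite{Kob} and Clay--Leininger--Mangahas \cite{CLM}; see also Runnels \cite{Run}. The first theorem gives conditions for this group to be RGF.

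\begin{introthm}[\cite{ABD}]\label{thm:A}
Let $f_1,\dots,f_n$ be fully supported on the members $S_1,\dots,S_n$ of an admissible family with realization graph $\Gamma$. Assume that
\begin{enumerate}
\item $\Gamma$ is a disjoint union of subgraphs $\Gamma_1,\dots,\Gamma_m$, where $m\ge2$;
\item for each $k$, the $f_i$ with $S_i\in\Gamma_k$ generate a reducible group;
\item $d_S(\partial S_i,\partial S_j)\ge3$ whenever $S_i$ and $S_j$ lie in different subgraphs.
\end{enumerate}
Then there is $N$ such that for all integers $p_1,\dots,p_n$ with $|p_i|\ge N$, the groups $H_k=\langle f_i^{p_i}: S_i\in\Gamma_k\rangle$ generate their free product $H_1*\dots*H_m$, and this group is RGF relative to $\{H_1,\dots,H_m\}$.
\end{introthm}

\subsection*{Combinations of reducible subgroups}
The \emph{canonical reducing system} $\partial H$ of $H\le\Mod(S)$ is the set of curves that have finite $H$--orbit and cross no curve with finite $H$--orbit. A family $H_1,\dots,H_m$ of infinite reducible subgroups is \emph{$D$--separated} if $d_S(\partial H_k,\partial H_l)\ge D$ for $k\ne l$. It is \emph{$A$--misaligned} if the Gromov product $(\partial H_j\mid\partial H_l)_{\partial H_k}$ is at least $A$ for distinct $j,k,l$. The next theorem extends a result of Loa \cite{Loa} on pairs of multitwist groups.

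\begin{introthm}[\cite{ABD}]\label{thm:B}
There are $D,A>0$, depending only on $S$, such that every $D$--separated, $A$--misaligned family $H_1,\dots,H_m$ of torsion-free reducible subgroups generates its free product, and this group is RGF relative to $\{H_1,\dots,H_m\}$.
\end{introthm}

Much less separation is needed if one may pass to subgroups of finite index.

\begin{introthm}[\cite{ABD}]\label{thm:C}
Let $G_1,\dots,G_m$ be a $5$--separated family of infinite reducible subgroups. There are finite-index subgroups $G_k'\le G_k$ such that any infinite subgroups $H_k\le G_k'$ generate their free product, and this group is RGF relative to $\{H_1,\dots,H_m\}$.
\end{introthm}

\subsection*{The method and earlier work}
The proofs in \cite{ABD} turn a geodesic of the Bass--Serre tree into a long sequence of subsurfaces or curves, and then show that this sequence makes progress in $\cc(S)$. For Theorems \ref{thm:A} and \ref{thm:C} this takes an inductive analysis of chains of subsurfaces, with a second such analysis for commuting generators, together with the bounded geodesic image theorem. For Theorem \ref{thm:B} it takes a local-to-global principle.

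We instead look for sets of curves $P_1,\dots,P_m$ such that nontrivial elements of $H_k$ map the \emph{$1$--neighborhood} of each other $P_l$ into $P_k$. Each syllable of a word then pushes a base curve one step deeper into these sets, and the distance estimate follows at once. What remains to be checked concerns one group element or one pair of subsurfaces at a time. For Theorems \ref{thm:A} and \ref{thm:C} the sets come from the Behrstock inequality, and the arguments make no appeal to hyperbolicity or to bounded geodesic images. For Theorem \ref{thm:B} they are Dirichlet cells. No result of \cite{ABD} is assumed.

Several of the ingredients have a history. Masur and Minsky \cite{MM1} bound translation lengths from below using sets of curves that nest with a margin. Ping-pong sets defined by subsurface projections were used by Mangahas \cite{Man10} and Runnels \cite{Run} to identify the isomorphism type of a subgroup. Mangahas \cite[Proposition 1.2]{Man13} also treats two partial pseudo-Anosovs whose supports fill. The grouping of a word into commuting blocks in Section \ref{sec:A} is the Cartier--Foata normal form \cite{CF}; it is close to Kapovich's central form \cite{Kap}, which is used in \cite{Kob,Run}. The choice of the groups $G_k'$ by residual finiteness and the distance formula follows \cite{ABD}; compare Mangioni \cite{Mangioni}. Finally, the statement of Lemma \ref{lem:turn} comes from \cite{Loa,ABD}, as does the idea of applying the bounded geodesic image theorem to a bounded power, though the deduction here is shorter.

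\subsection*{Organization of the paper}
Section \ref{sec:background} states the standard results we use, and Section \ref{sec:pingpong} proves the ping-pong criterion. Section \ref{sec:C} builds ping-pong sets from subsurface projections and proves Theorem \ref{thm:C}. Theorems \ref{thm:A} and \ref{thm:B} are proved in Sections \ref{sec:A} and \ref{sec:B}. Section \ref{sec:examples} contains two examples, which are not needed for the proofs.

\section{Background and notation}\label{sec:background}

\subsection{The curve graph}
A \emph{curve} is a vertex of $\cc(S)$; when $\xi(S)=1$ this is the Farey graph. For nonempty sets of curves put $d_S(\alpha,\beta)=\diam(\alpha\cup\beta)$. This satisfies the triangle inequality. We write $\Nb(P)$ for the set of curves equal or adjacent to a curve of $P$. The Gromov product of multicurves is
\[(\alpha\mid\gamma)_\beta=\tfrac12\bigl(d_S(\alpha,\beta)+d_S(\gamma,\beta)-d_S(\alpha,\gamma)\bigr).\]
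The graph $\cc(S)$ is connected, unbounded and hyperbolic \cite{MM1}. Multicurves have diameter at most $1$, so Gromov's four-point inequality holds for them with some constant $\delta=\delta(S)\ge 0$. Iterating it gives, for all multicurves $\alpha_0,\dots,\alpha_q,\beta$,
\begin{equation}\label{eq:hyp}
(\alpha_0\mid\alpha_q)_\beta\ \ge\ \min_{1\le s\le q}(\alpha_{s-1}\mid\alpha_s)_\beta-(q-1)\delta .
\end{equation}

\subsection{Subsurface projections}
Subsurfaces are connected and essential, and are either annuli or of complexity at least $1$. Let $\pi_Y$ be the projection to the curve graph $\cc(Y)$ of a subsurface $Y$ \cite{MM2}. A set of curves $\alpha$ \emph{hits} $Y$ if $\pi_Y(\alpha)\ne\emptyset$ and \emph{misses} $Y$ otherwise. Put $d_Y(\alpha,\beta)=\diam(\pi_Y(\alpha)\cup\pi_Y(\beta))$. Then $d_{gY}(g\alpha,g\beta)=d_Y(\alpha,\beta)$ for $g\in\Mod(S)$, and the triangle inequality holds whenever the intermediate set hits $Y$.

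A multicurve that misses $Y$ does not cross $\partial Y$. Hence, for a multicurve $\alpha$ and a proper subsurface $Y$,
\begin{equation}\label{eq:miss}
\alpha\text{ misses }Y\quad\Longrightarrow\quad d_S(\alpha,\partial Y)\le1 .
\end{equation}
Subsurfaces $Y,Z$ \emph{overlap} if $\partial Y$ hits $Z$ and $\partial Z$ hits $Y$. This holds exactly when they are neither disjoint nor nested \cite[Lemma 2.2]{Man13}. By \eqref{eq:miss}, it holds if $d_S(\partial Y,\partial Z)\ge2$.

\begin{theorem}[{\cite[Lemma 2.3]{MM2}, \cite{Beh}; see \cite[Lemma 2.13]{Man13}}]\label{thm:proj}
The following hold with $\B=10$.
\begin{enumerate}
\item If $d_S(\alpha,\beta)\le1$, then $d_Y(\alpha,\beta)\le\B$ for every $Y$.
\item \textup{(Behrstock inequality)} If $Y,Z$ overlap and a curve $x$ hits both, then $d_Y(x,\partial Z)\le\B$ or $d_Z(x,\partial Y)\le\B$.
\end{enumerate}
\end{theorem}

The next result is used only for Theorem \ref{thm:B}.

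\begin{theorem}[{Bounded geodesic image \cite[Theorem 3.1]{MM2}}]\label{thm:bgi}
There is $\M=\M(S)$ such that if every vertex of a geodesic from $x$ to $y$ in $\cc(S)$ hits a proper subsurface $Y$, then $d_Y(x,y)\le\M$.
\end{theorem}

\subsection{The mapping class group}
Masur and Minsky's bound on translation lengths \cite{MM1} gives the following; see \cite[Corollary 2.11]{Man13}. Part (2) also uses Ivanov's theorem that a uniform power of every mapping class is pure \cite{Iv}.

\begin{theorem}\label{thm:trans}
There are $c>0$ and an integer $r\ge1$, depending only on $S$, such that:
\begin{enumerate}
\item If $f$ is fully supported on $Y$, then $d_Y(x,f^ex)\ge c|e|$ for all $e\in\Z$ and all curves $x$ hitting $Y$.
\item If $g$ has infinite order, there is a subsurface $Y$, possibly $S$ itself, such that $d_Y(x,g^{re}x)\ge c|e|$ for all $e\in\Z$ and all curves $x$ hitting $Y$.
\end{enumerate}
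\end{theorem}

For Theorem \ref{thm:C} we need the residual finiteness of $\Mod(S)$ \cite{Gro} and a weak form of the distance formula.

\begin{theorem}[{\cite[Theorems 6.12 and 7.1]{MM2}}]\label{thm:finite}
Let $\mu$ be a finite set of curves containing the base and transversal curves of a complete clean marking. Then $\sup_Y\diam\pi_Y(\mu)<\infty$. For each $L$, only finitely many $g\in\Mod(S)$ satisfy $d_Y(\mu,g\mu)\le L$ for all $Y\subseteq S$.
\end{theorem}

\subsection{Reducible and geometrically finite subgroups}
A subgroup is \emph{reducible} if it preserves a nonempty multicurve. Directly from its definition, $\partial H$ is an $H$--invariant multicurve. Theorems \ref{thm:B} and \ref{thm:C} are trivial for $m=1$, so we assume $m\ge2$. The separation hypotheses then force the reducing systems to be nonempty, and we need nothing else about them.

Given subgroups $H_1,\dots,H_m\le G$ and a finite set $X$ that generates $G$ together with them, the \emph{coned-off Cayley graph} $\widehat G$ has a vertex for each $g\in G$ and for each coset $gH_k$. The vertex $g$ is joined to each $gH_k$ by an edge of length $\frac12$, and to $gx$, for $x\in X$, by an edge of length $1$. Up to equivariant quasi-isometry, $\widehat G$ is independent of $X$. This formulation does not require the $H_k$ to be finitely generated; see \cite{Osin} for relative hyperbolicity in that generality.

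\begin{definition}
A group $G\le\Mod(S)$ is \emph{RGF relative to} reducible subgroups $H_1,\dots,H_m\le G$ if it is hyperbolic relative to them and there is a $G$--equivariant coarse map $\widehat G\to\cc(S)$ that is a quasi-isometric embedding. Here a coarse map sends vertices to nonempty sets of uniformly bounded diameter.
\end{definition}

A free product $G=H_1*\dots*H_m$ is hyperbolic relative to its factors. Taking $X=\emptyset$ makes $\widehat G$ its Bass--Serre tree, in which the distance from $1$ to $g$ is the number $\|g\|$ of syllables in the reduced word for $g$.

\section{Ping-pong and free products}\label{sec:pingpong}

All three theorems will follow from this criterion.

\begin{proposition}\label{prop:pp}
Let $H_1,\dots,H_m\le\Mod(S)$ be reducible. Suppose there are a curve $o$ and sets of curves $P_k,Q_k$ such that, for every $k$,
\begin{enumerate}[label=\textup{(P\arabic*)}]
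\item $o\in Q_k\setminus P_k$;
\item $\Nb(P_l)\subset Q_k$ for all $l\ne k$;
\item $hQ_k\subset P_k$ for all nontrivial $h\in H_k$.
\end{enumerate}
Then $G=\langle H_1,\dots,H_m\rangle$ is the free product of the $H_k$ and is RGF relative to them. Moreover, $d_S(o,go)\ge\|g\|$ for all $g\in G$.
\end{proposition}

\begin{proof}
Let $g=h_q\cdots h_1$ be a reduced word with $q\ge1$, so that $1\ne h_s\in H_{k_s}$ and $k_s\ne k_{s+1}$. We claim that
\[\text{the ball of radius $s-1$ about $h_s\cdots h_1o$ lies in $P_{k_s}$.}\]
For $s=1$ this follows from (P1) and (P3). If it holds for $s$, then the ball of radius $s$ about the same curve lies in $\Nb(P_{k_s})\subset Q_{k_{s+1}}$, and $h_{s+1}$ carries this ball into $P_{k_{s+1}}$. This proves the claim. Since $o\notin P_{k_q}$, we get $d_S(o,go)\ge q$. In particular $g\ne1$, so $G$ is the free product.

Let $\beta_k$ be a multicurve preserved by $H_k$, and let $\lambda=\max_kd_S(o,\beta_k)$. Every $h\in H_k$ satisfies $d_S(o,ho)\le d_S(o,\beta_k)+d_S(h\beta_k,ho)\le2\lambda$. Therefore
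\[\|g\|\le d_S(o,go)\le2\lambda\|g\|\qquad\text{for all }g\in G.\]
Define an equivariant coarse map on $\widehat G$ by $g\mapsto go$ and $gH_k\mapsto g\beta_k$. The vertices $g$ and $gH_k$ are adjacent, and their images are within distance $\lambda$. So the displayed inequalities make this map a quasi-isometric embedding.
\end{proof}

\section{Large projections and the proof of Theorem \ref{thm:C}}\label{sec:C}

Fix a curve $o$ and a number $K\ge0$, and put $R=K+2\B$. For a proper subsurface $Y$, define sets of curves
\begin{align*}
U(Y)&=\{x: x\text{ misses }Y\text{ or }d_Y(x,o)>R\},\\
V(Y)&=\{x: x\text{ misses }Y\text{ or }d_Y(x,o)\le R\}.
\end{align*}
The curves that miss $Y$ are deliberately placed in both sets.

\begin{lemma}\label{lem:UV}
Let $Y,Z$ be proper subsurfaces and let $g\in\Mod(S)$.
\begin{enumerate}
\item If $d_Y(o,go)>2R$, then $gV(g^{-1}Y)\subset U(Y)$.
\item If $Y,Z$ overlap and $d_Y(\partial Z,o),\,d_Z(\partial Y,o)\le K$, then $U(Z)\subset V(Y)$.
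\item If in addition $d_S(\partial Y,\partial Z)\ge3$, then $\Nb(U(Z))\subset V(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $x\in V(g^{-1}Y)$. If $gx$ hits $Y$, then $d_Y(gx,go)\le R$, and so $d_Y(gx,o)>R$.

For (2) and (3), let $x\in U(Z)$. There are two cases.
\begin{itemize}
\item If $x$ hits $Z$, then $d_Z(x,\partial Y)>R-K>\B$. By Theorem \ref{thm:proj}(1) and \eqref{eq:miss}, $x$ hits $Y$. The Behrstock inequality then gives $d_Y(x,\partial Z)\le\B$.
\item If $x$ misses $Z$, then $d_S(x,\partial Z)\le1$, so again $d_Y(x,\partial Z)\le\B$. Under the hypothesis of (3) we have $d_S(x,\partial Y)\ge2$, so $x$ hits $Y$.
\end{itemize}
In both cases $d_Y(x,o)\le K+\B$, which proves (2). In the situation of (3), $x$ hits $Y$ in both cases, so each neighbor $y$ of $x$ has $d_Y(y,o)\le K+2\B=R$.
\end{proof}

\begin{corollary}\label{cor:families}
Let $\Yc_1,\dots,\Yc_m$ be families of proper subsurfaces, all hit by $o$. Suppose that $d_S(\partial Y,\partial Z)\ge3$ and $d_Y(\partial Z,o)\le K$ whenever $Y\in\Yc_k$, $Z\in\Yc_l$ and $k\ne l$. Then \textup{(P1)} and \textup{(P2)} hold for
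\[P_k=\bigcup_{Y\in\Yc_k}U(Y),\qquad Q_k=\bigcap_{Y\in\Yc_k}V(Y).\]
\end{corollary}

\begin{proof}
Since $o$ hits each $Y$ and $d_Y(o,o)\le\B$, we have (P1). Lemma \ref{lem:UV}(3) gives (P2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\beta_k=\partial G_k$, and let $\Yc_k$ be the $G_k$--invariant family of all subsurfaces missed by $\beta_k$. Choose a curve $o$ with $d_S(o,\beta_k)\ge3$ for all $k$. Choose $\mu$ as in Theorem \ref{thm:finite}, containing $o$ and all the $\beta_k$. Put $K_0=\sup_Y\diam\pi_Y(\mu)$ and $K=K_0+\B$.

Let $Y\in\Yc_k$ and $Z\in\Yc_l$ with $k\ne l$. By \eqref{eq:miss} and $5$--separation,
\[d_S(o,\partial Y)\ge2,\qquad d_S(\beta_l,\partial Y)\ge4,\qquad d_S(\partial Y,\partial Z)\ge3 .\]
So $o$ and $\beta_l$ hit $Y$, and $d_Y(\partial Z,o)\le d_Y(\partial Z,\beta_l)+d_Y(\beta_l,o)\le K$. Corollary \ref{cor:families} now provides sets $P_k,Q_k$ satisfying (P1) and (P2).

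By Theorem \ref{thm:finite} and residual finiteness, $G_k$ has a finite-index subgroup $G_k'$ in which every nontrivial $h$ satisfies
\[d_Y(\mu,h\mu)>2R+2K_0\quad\text{for some }Y.\]
The sets $\pi_Y(\mu)$ and $\pi_Y(h\mu)$ have diameter at most $K_0$, so they are disjoint. Both contain $\pi_Y(\beta_k)$, which is therefore empty. Thus $Y$ and $h^{-1}Y$ belong to $\Yc_k$. It follows that $o$ and $ho$ hit $Y$, and hence that $d_Y(o,ho)>2R$. By Lemma \ref{lem:UV}(1),
\[hQ_k\subset hV(h^{-1}Y)\subset U(Y)\subset P_k .\]
So (P3) holds for any subgroups $H_k\le G_k'$, and Proposition \ref{prop:pp} applies.
\end{proof}

\section{Right-angled Artin subgroups and the proof of Theorem \ref{thm:A}}\label{sec:A}

Assume the hypotheses of Theorem \ref{thm:A}, and refer to the vertex $S_i$ of $\Gamma$ by its index $i$. Choose a curve $o$ with $d_S(o,\partial S_i)\ge2$ for all $i$, so that $o$ hits every $S_i$. Let $K=\max_{i,j}d_{S_i}(\partial S_j,o)$. With these choices, write $U_i=U(S_i)$ and $V_i=V(S_i)$. Corollary \ref{cor:families} shows that
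\[P_k=\bigcup_{i\in\Gamma_k}U_i,\qquad Q_k=\bigcap_{i\in\Gamma_k}V_i\]
satisfy (P1) and (P2). By admissibility, distinct nonadjacent vertices overlap, so Lemma \ref{lem:UV}(2) gives
\begin{equation}\label{eq:UinV}
U_j\subset V_i\quad\text{if $i,j$ are distinct and nonadjacent.}
\end{equation}
To prove (P3) we apply a word one commuting block at a time. A \emph{clique} is a possibly empty set of pairwise adjacent vertices.

\begin{lemma}\label{lem:block}
There is $N\ge1$ with the following property. If $I$ is a clique, $i\in I$, and $f=\prod_{j\in I}f_j^{e_j}$ with $|e_i|\ge N$, then $fV_i\subset U_i$.
\end{lemma}

\begin{proof}
For each $j$ adjacent to $i$, choose a curve $\gamma_{ij}$ that hits $S_i$ and is disjoint from $S_j$. If $S_i$ is not an annulus, any vertex of $\cc(S_i)$ will do. If $S_i$ is an annulus, admissibility says that its core is nonperipheral in a component of $S\setminus S_j$, and we take a curve of that component crossing the core.

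The function $\ell(u)=d_{S_i}(o,uo)$ is subadditive on the stabilizer of $S_i$. For $j$ adjacent to $i$, the class $f_j$ fixes both $S_i$ and $\gamma_{ij}$, so $\ell(f_j^e)\le2d_{S_i}(o,\gamma_{ij})$ for every $e\in\Z$. Hence $f$ preserves $S_i$, and Theorem \ref{thm:trans}(1) gives
\[c|e_i|\ \le\ \ell(f_i^{e_i})\ \le\ \ell(f)+2\sum_{j\text{ adjacent to }i}d_{S_i}(o,\gamma_{ij}).\]
The sum depends only on $i$. So for $N$ large, $|e_i|\ge N$ forces $\ell(f)>2R$, and Lemma \ref{lem:UV}(1) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $N$ from Lemma \ref{lem:block} and suppose $|p_i|\ge N$ for all $i$. Put $g_i=f_i^{p_i}$. A \emph{block} on a clique $I\subset\Gamma_k$ is a product $\prod_{i\in I}g_i^{e_i}$ with all $e_i\ne0$. Given a nontrivial $h\in H_k$, write
\[h=b_q\cdots b_1,\]
where $b_s$ is a block on $I_s$, the clique $I_q$ is nonempty, and $\sum_s s|I_s|$ is as small as possible.

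For $1\le s<q$, every $i\in I_{s+1}$ is distinct from and nonadjacent to some $j\in I_s$. Otherwise $I_s\cup\{i\}$ would be a clique, and moving the power of $g_i$ from $b_{s+1}$ into $b_s$ would lower the sum. Starting from any $i_q\in I_q$ and working downwards, we can therefore choose $i_s\in I_s$ with $i_s$ and $i_{s+1}$ distinct and nonadjacent. Lemma \ref{lem:block} and \eqref{eq:UinV} now give
\[Q_k\subset V_{i_1}\xrightarrow{\ b_1\ }U_{i_1}\subset V_{i_2}\xrightarrow{\ b_2\ }U_{i_2}\subset\cdots\subset V_{i_q}\xrightarrow{\ b_q\ }U_{i_q}\subset P_k .\]
This is (P3). Each $H_k$ is reducible by hypothesis (2), so Proposition \ref{prop:pp} completes the proof.
\end{proof}

\section{Separation, misalignment and the proof of Theorem \ref{thm:B}}\label{sec:B}

Here the ping-pong sets are Dirichlet cells about the reducing systems. Condition (P3) will come from the following estimate.

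\begin{lemma}\label{lem:turn}
There is $C=C(S)>0$ such that if $g\in\Mod(S)$ has infinite order and preserves a multicurve $\beta$, then $(x\mid gx)_\beta\le C$ for every curve $x$.
\end{lemma}

\begin{proof}
Take $Y$ from Theorem \ref{thm:trans}(2). Each component of $\beta$ is fixed by a positive power of $g$, so it misses $Y$. Hence $Y\ne S$ and $d_S(\beta,\partial Y)\le1$.

Fix an integer $e>\M/c$ and put $q=re$, which depends only on $S$. A geodesic from $x$ to $g^qx$ has a vertex $v$ that misses $Y$: either $x$ itself misses $Y$, or $d_Y(x,g^qx)>\M$ and Theorem \ref{thm:bgi} applies. Therefore $(x\mid g^qx)_\beta\le d_S(v,\beta)\le2$. Since $g\beta=\beta$, all the products $(g^{s-1}x\mid g^sx)_\beta$ are equal. Applying \eqref{eq:hyp} to $x,gx,\dots,g^qx$ gives $(x\mid gx)_\beta\le2+(q-1)\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $A=C+2\delta+2$ and $D=2A+1$. Write $\beta_k=\partial H_k$, let
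\[P_k=\{x: d_S(x,\beta_k)+2\le d_S(x,\beta_l)\text{ for all }l\ne k\},\]
and let $Q_k$ be the complement of $P_k$.

For $l\ne k$, the function $d_S(\cdot,\beta_k)-d_S(\cdot,\beta_l)$ is at least $2$ on $P_l$, is at most $-2$ on $P_k$, and changes by at most $2$ along an edge. This gives (P2). Since $D\ge4$, each $P_k$ contains $\beta_k$. So $P_1$ is a nonempty proper set of vertices of the connected graph $\cc(S)$, and there is a curve $o\in\Nb(P_1)\setminus P_1$. It lies in $Q_1$, and in every other $Q_k$ by (P2). This gives (P1).

For (P3), let $x,y\in Q_k$. There is $j\ne k$ with $d_S(x,\beta_j)\le d_S(x,\beta_k)+1$, and so
\[(x\mid\beta_j)_{\beta_k}\ge\tfrac12\bigl(d_S(\beta_j,\beta_k)-1\bigr)\ge A .\]
Likewise $(\beta_l\mid y)_{\beta_k}\ge A$ for some $l\ne k$. Also $(\beta_j\mid\beta_l)_{\beta_k}\ge A$, by misalignment if $j\ne l$ and by separation if $j=l$. Applying \eqref{eq:hyp} to $x,\beta_j,\beta_l,y$ gives
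\[(x\mid y)_{\beta_k}\ge A-2\delta>C .\]
A nontrivial $h\in H_k$ has infinite order, so by Lemma \ref{lem:turn} the curves $x$ and $hx$ cannot both lie in $Q_k$. Thus $hQ_k\subset P_k$, and Proposition \ref{prop:pp} applies.
\end{proof}

\section{Examples}\label{sec:examples}

The first example shows that no separation is wasted in Section \ref{sec:C}. The second explains the use of blocks in Section \ref{sec:A}. We write $T_a$ for the Dehn twist about $a$.

\begin{example}
The constant $5$ in Theorem \ref{thm:C} cannot be replaced by $4$ when $\xi(S)\ge2$. Take a geodesic $a_0,\dots,a_4$ in $\cc(S)$, and let $G_1=\langle T_{a_0},T_{a_1}\rangle$ and $G_2=\langle T_{a_3},T_{a_4}\rangle$. Their reducing systems are $\{a_0,a_1\}$ and $\{a_3,a_4\}$, so the pair is $4$--separated. Any finite-index subgroups $G_1',G_2'$ contain $T_{a_1}^e$ and $T_{a_3}^e$, respectively, for some $e>0$. The product $T_{a_1}^eT_{a_3}^e$ is loxodromic on the Bass--Serre tree of $G_1'*G_2'$, but it fixes $a_2$. So the conclusion of the theorem fails.
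\end{example}

\begin{example}
Let $a$ and $b$ be curves that meet once and fill a one-holed torus with essential boundary $\alpha$. The annuli about $a$, $b$ and $\alpha$ form an admissible family. Each of $T_a$ and $T_b$ has bounded orbits in the curve graph of the annulus about $\alpha$. The group they generate does not, because of the chain relation $(T_aT_b)^6=T_\alpha$.

Thus a mapping class supported away from an annulus preserves projections to it only coarsely, as noted in \cite{Run}, and the errors can accumulate along a word. The proof of Theorem \ref{thm:A} in the arXiv version of \cite[Section 7]{ABD} treats these projections as unchanged. Working with blocks avoids the issue: Lemma \ref{lem:block} adds together at most $n-1$ such errors, and \eqref{eq:UinV} restores a fixed bound before the next block acts.
\end{example}

\end{document}
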